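\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb A}
\newcommand{\bE}{\mathbb E}
\newcommand{\bN}{\mathbb N}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{\overset{d}{=}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lcm}{lcm}

\title[Self-similarity under finitely many dilations]{On discrete-time processes with stationary increments that are self-similar under finitely many dilations}
\author{Claude}
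\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shen and Zhang proved that the scaling function of a discrete-time self-similar process with stationary increments is constant, a power of $n$, or a power of a $p$-adic norm. Their hypothesis involves every integer dilation. We show that ten multiplicatively independent dilations suffice, with no moment assumption, and that any set of dilations suffices if some positive power of $\log^+|X_1|$ is integrable. We then show that in the power case eleven dilations, or two under the moment condition, force self-similarity under all dilations and an embedding into continuous time. The main tool is a polynomial bound on the number of scales at which a real number can have many good rational approximations whose denominators are composed of prescribed primes.
\end{abstract}

\maketitle

\section{Introduction}

Self-similar processes with stationary increments, or ss-si processes, are usually studied in continuous time. There, stochastic continuity forces the scaling function to be a power, and it allows one to pass from two multiplicatively independent dilations to all dilations. We refer to \cite{emb} for the general theory.

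In discrete time there is no continuity to appeal to. Suppose that $\{X_m\}$ has stationary increments and that $\{X_{nm}\}_m\dd\{b(n)X_m\}_m$ for every positive integer $n$. Shen and Zhang \cite[Theorem 3.3]{sz} proved that $b(n)$ is then $1$, $(|n|_p)^H$ or $n^H$. Their theorem needs no moments, and it extends a second-order result of Gefferth et al.\ \cite{gef}. Later work has studied the paths and the stable examples of the $p$-adic type \cite{szap,szdec}. All these papers assume self-similarity under every dilation. The proof in \cite{sz} depends on this, since it compares $b(n)$ with $b(n+m)$ for bounded $m$.

In this paper self-similarity is assumed only for $n$ in a multiplicative semigroup $S$, which may be finitely generated. We obtain the same classification whenever $S$ contains ten multiplicatively independent integers. For every other $S$ we obtain it provided that $\bE(\log^+|X_1|)^\delta<\infty$ for some $\delta>0$. We also prove that finitely many dilations can imply all the others, which strengthens the embedding theorem \cite[Theorem 3.9]{sz}. One case of the classification is left open: $S$ has between two and nine independent elements, and no positive power of $\log^+|X_1|$ is integrable.

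The difficulty is arithmetic. For instance, if $b(2)<1$ and $b(3)<1$, the process yields a measure on the circle whose Fourier coefficients tend to $1$ along the integers $2^i3^j$. Such measures are related to Furstenberg's $\times2,\times3$ problem \cite{fur} and to the question of Badea and Grivaux \cite{bg} whether $\{2^i3^j\}$ is a Kazhdan set. We exclude them, under the hypotheses above, by a non-concentration estimate for multiplicative orbits. Non-concentration and the Kazhdan question are also the subject of the very recent preprint \cite{non}. We do not use it and have not been able to compare its statements with ours, so Section 5 may overlap with it.

The rest of the paper has four sections. Section 2 fixes the setting and attaches a family of polyhedra, called cells, to a point of a solenoid. Section 3 proves the classification and embedding theorems from two propositions about cells. Section 4 proves a result on rational approximation, and Section 5 deduces the two propositions from it.

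\section{Basic settings and notations}

Let $\bN=\{1,2,\dots\}$ and $\bN_0=\bN\cup\{0\}$. Write $|\cdot|_\infty$ for the usual absolute value and $|\cdot|_p$ for the $p$-adic norm. Throughout, $S\subset\bN$ is a multiplicative semigroup. Its \emph{rank} is the supremum of the sizes of its multiplicatively independent subsets.

\begin{definition}
Let $\tau\in\bN$. A real-valued process $\mathbf X=\{X_m\}_{m\in\bN_0}$, not almost surely zero, is \emph{$S$-ss-csi($\tau$)} with scaling function $b:S\to(0,\infty)$ if, for all $n\in S$ and $k,m\in\bN_0$,
\begin{equation}\label{e:def}
X_{nm}\dd b(n)X_m,\qquad X_{k+\tau+m}-X_{k+\tau}\dd X_{k+m}-X_k.
\end{equation}
\end{definition}

Only one-dimensional distributions appear in \eqref{e:def}. The second condition is marginal cyclostationarity of the increments at all lags $m$, which is the form used in the proofs of \cite[Corollaries 3.6 and 3.7]{sz}. The first condition need only be checked on generators of $S$. It implies that $b$ is multiplicative, so $b$ extends to a homomorphism on the group generated by $S$.

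Next, fix multiplicatively independent $g_1,\dots,g_d\in\bN$ with $d\ge2$. Let $\cP$ be the set of primes dividing their product, and put
\[
\Sigma=\cP\cup\{\infty\},\quad \nu=|\Sigma|,\quad R=\bZ[1/(g_1\cdots g_d)],\quad \bA=\prod_{v\in\Sigma}\bQ_v,
\]
where $\bQ_\infty=\bR$. Give $\bA$ the maximum norm and embed $R$ diagonally. The compact group $\bA/R$ is the dual of $R$, with pairing $\chi(tx)$, where $\chi(x)=\exp(2\pi i(x_\infty-\sum_p\{x_p\}_p))$ and $\{\cdot\}_p$ is the $p$-adic fractional part. Write $g^w=\prod_ig_i^{w_i}$ for $w\in\bZ^d$, and
\[
\lambda_v(w)=\sum_{i=1}^dw_i\log|g_i|_v,\qquad w\in\bR^d,\ v\in\Sigma .
\]
The product formula gives $\sum_v\lambda_v=0$, and $\prod_{v\in\Sigma}|r|_v\ge1$ for $r\in R\setminus\{0\}$.

\begin{definition}
For $x\in\bA$ and $r\in R$, let
\[
f_r(w)=\min_{v\in\Sigma}\big(-\lambda_v(w)-\log|x_v-r|_v\big),\qquad f=\sup_{r\in R}f_r .
\]
The nonempty sets $P_r=\{f_r>1\}$ are the \emph{cells} of $x$, and $D_r=\sup f_r$ is the \emph{depth} of $P_r$. The complement of the union of the cells is $Z=\{f\le1\}$.
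\end{definition}

Cells are open convex polyhedra with at most $\nu$ facets, and they depend only on $x$ modulo $R$. For $w\in\bZ^d$ we have $f(w)=-\log\dist(g^wx,R)$, and the cells of $g^wx$ are those of $x$ translated by $-w$. If $x\in R$, the only cell is $\bR^d$. Cells are the analogues of the triangles of zeros in Ledrappier's example \cite{led}.

The letters $c,C$ denote positive constants that may change from line to line and never depend on $x$. We write $B(w,L)$ for a Euclidean ball.

\begin{lemma}\label{l:shape}
Let $x\notin R$. The functions $f_r$ and $f$ are $C$-Lipschitz, and the following hold for $t\geq1$.
\begin{enumerate}
\item Distinct cells are disjoint. The set of points within distance $t$ of two given distinct cells has diameter at most $Ct$.
\item The diameter of $P_r$ is at most $CD_r$. At most $\nu$ cells have infinite depth.
\item If $w\in P_r$ and $t\le D_r$, then $f_r\ge t$ at some point within distance $Ct$ of $w$.
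\end{enumerate}
\end{lemma}

\begin{proof}
The Lipschitz property is clear. Suppose that a convex combination $\sum_v\alpha_v\lambda_v$ vanishes. Since $\lambda_p(1,\dots,1)<0$ for $p\in\cP$, we have $\alpha_\infty>0$. The common kernel of the $\lambda_p$ with $\alpha_p>0$ is then a rational subspace on which $\lambda_\infty$ vanishes, so it is trivial by multiplicative independence. As there are finitely many possible supports,
\begin{equation}\label{e:span}
\max_{v:\,\alpha_v>0}\lambda_v(w)\ge c|w|,\qquad w\in\bR^d.
\end{equation}

(1) For $r\ne r'$, the numbers $\lambda_v(w)+\log|r-r'|_v$, $v\in\Sigma$, have a nonnegative sum. If $w\in P_r\cap P_{r'}$, each is less than $\log2-1<0$, which is impossible. If $w$ is within distance $t$ of both cells, each is at most $Ct$, hence also at least $-C\nu t$. Now apply \eqref{e:span} with equal weights.

(2), (3) Suppose first that no convex combination of the $\lambda_v$ with $x_v\ne r$ vanishes. Then $r=x_v$ for some $v$, which leaves at most $\nu$ values of $r$. Moreover, there is a direction along which $f_r$ increases at rate at least $c$, so $D_r=\infty$ and (3) holds.

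Otherwise $f_r$ is bounded above and attains its maximum at some $w^*$. A convex combination of the forms active at $w^*$ vanishes, so \eqref{e:span} gives $f_r(w)\le D_r-c|w-w^*|$. This proves (2). By concavity, $f_r$ increases at average rate at least $c$ on every initial part of the segment from $w$ to $w^*$, which proves (3).
\end{proof}

\section{Classification and embedding of $S$-ss-csi processes}

Our main result is the following.

\begin{theorem}\label{t:class}
Let $\mathbf X$ be an $S$-ss-csi($\tau$) process. Assume one of the following:
\begin{enumerate}
\item[(a)] $S$ has rank at least $10$;
\item[(b)] $\bE(\log^+|X_\tau|)^\delta<\infty$ for some $\delta>0$.
\end{enumerate}
Then the scaling function has one of these forms on all of $S$:
\begin{enumerate}
\item $b(n)=1$;
\item $b(n)=(|n|_p)^H$ for a prime $p$ and some $H>0$;
\item $b(n)=n^H$ for some $H>0$.
\end{enumerate}
\end{theorem}

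The case $S=\bN$ is the classification in \cite{sz}, where it is also shown that all three forms occur. We need two propositions about cells, both proved in Section 5.

\begin{proposition}\label{p:count}
There are $j_0\in\bN$ and numbers $K_j\in[1,\infty]$, $j\ge j_0$, independent of $x$, with
\begin{equation}\label{e:Kj}
\#\{j:K_j\le K\}\le CK^8\log^2(2K),\qquad K\ge1,
\end{equation}
such that for $j\geq j_0$ and finite $K\in[1,K_j]$, every ball of radius $K2^j$ meets at most $CK\log(2K)$ cells of depth at least $2^j$.
\end{proposition}

\begin{proposition}\label{p:thick}
Let $\delta>0$, or let $\delta=0$ and $d\ge10$. There are constants $\ell_0,L_0,c>0$ such that for every $x$, every $w_0\in Z$ and every $L\ge L_0$, the ball $B(w_0,L)$ contains at least $cL^{d-\delta}$ points $w\in\bZ^d$ with $f(w)\le\ell_0$.
\end{proposition}

We may assume $b\not\equiv1$, so that $X_0=0$ almost surely. Then $X_\tau$ is not almost surely zero. Indeed, otherwise \eqref{e:def} would give $X_{k\tau+m}\dd X_m$, so $\mathbf X$ would have finitely many marginal laws. But the laws of $X_{n^jm}$, $j\geq0$, are distinct when $b(n)\ne1$ and $X_m$ is not almost surely zero. Replacing $\mathbf X$ by $\{X_{\tau m}\}$, we may therefore assume that $\tau=1$.

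Take independent $g_1,\dots,g_d\in S$ with $d\ge2$ and $b(g_1)\ne1$, and put $\beta(w)=\sum_iw_i\log b(g_i)$. Each $t\in R$ equals $\pm m/n$ with $m\in\bN_0$ and $n$ a product of the $g_i$. Let $\xi_t$ have the law of $|X_m|/b(n)$. By \eqref{e:def}, this law depends only on $t$.

\begin{lemma}\label{l:spectral}
There are probability measures $\mu_y$, $y\in\bR$, on $\bA/R$ with $\widehat\mu_y(t)=\bE\cos(e^y\xi_t)$. Multiplication by $g^w$ sends $\mu_y$ to $\mu_{y+\beta(w)}$. The measure $\mu=\int_0^1\mu_y\,dy$ satisfies
\begin{equation}\label{e:fourier}
c\,\bE\min(1,\xi_t^2)\le1-\widehat\mu(t)\le C\,\bE\min(1,\xi_t^2),
\end{equation}
and for every $\ell>0$ there is $C_\ell$ such that
\begin{equation}\label{e:shallow}
\mu\{x:f(w)\le\ell\}\le C_\ell\,\bE\min(1,e^{\beta(w)}|X_1|),\qquad w\in\bZ^d.
\end{equation}
\end{lemma}

\begin{proof}
After a translation, any finite subset of $R$ has the form $\{m_i/n\}$ with $m_i\in\bN_0$. The matrix with entries $\bE\cos(e^y(X_{m_i}-X_{m_j})/b(n))$ is positive semidefinite, so Bochner's theorem gives $\mu_y$. The scaling relation follows from $\xi_{g^wt}\dd e^{\beta(w)}\xi_t$. Since $1-\int_0^1\cos(e^yz)\,dy$ is comparable to $\min(1,z^2)$, we obtain \eqref{e:fourier}.

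The elements $g^{w'}$ generate $R$ additively. By compactness, some finite sum $\sum_{w'}(1-\operatorname{Re}\chi(g^{w'}x))$ is bounded below by a positive constant on $\{\dist(x,R)\ge e^{-\ell}\}$. Replace $x$ by $g^wx$, integrate, and use \eqref{e:fourier} to get \eqref{e:shallow}.
\end{proof}

Let $V$ be the set of $v\in\Sigma$ for which $\lambda_v$ is a positive multiple of $\beta$. Since $\sum_v\lambda_v=0$, we have $V\ne\Sigma$. For each $v\notin V$ choose $w_v\in\bZ^d$ with $\beta(w_v)<0<\lambda_v(w_v)$, and let $U$ be the convex hull of the points $w_v$ and $2w_v$, $v\notin V$. By the definition of a cell,
\begin{equation}\label{e:close}
LU\subset P_r\quad\Longrightarrow\quad|x_v-r|_v\le e^{-cL}\ \text{ for all }v\notin V .
\end{equation}

\begin{lemma}\label{l:single}
Let $\Omega_L$ be the set of $x$ for which $LU$ is not contained in one cell. If $d\ge10$, then $\mu(\Omega_L)\to0$ as $L\to\infty$. Under (b), $\sum_j\mu(\Omega_{2^j})<\infty$ for every $d\ge2$.
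\end{lemma}

\begin{proof}
Take $\delta=0$ in the first case, and $\delta$ as in (b) in the second. The set $LU$ is connected and the cells are disjoint and open, so for $x\in\Omega_L$ there is a point $w_0\in LU\cap Z$. A ball around $w_0$, of radius a small fixed multiple of $L$, lies in $\{|w|\le CL,\ \beta(w)\le-cL\}$. For large $L$, Proposition \ref{p:thick} shows that this deterministic set contains at least $cL^{d-\delta}$ lattice points with $f\le\ell_0$. Markov's inequality and \eqref{e:shallow} give
\[
\mu(\Omega_L)\le CL^\delta\,\bE\min(1,e^{-cL}|X_1|)\le CL^\delta\big(e^{-cL/2}+\mathbb P(\log|X_1|>cL/2)\big).
\]
Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:class}]
If $S$ has rank one, $\log b(n)$ is a constant multiple of $\log n$, and also of $\log|n|_p$ for any prime $p$ dividing an element of $S$. The conclusion is then immediate.

Otherwise fix $g_1\in S$ with $b(g_1)\ne1$. Only finitely many pairs $(v,H)$, with $v$ a prime or $\infty$ and $H>0$, satisfy $b(g_1)=|g_1|_v^H$. Suppose that for each such pair the identity $b(n)=|n|_v^H$ fails at some $n\in S$. Choose independent $g_1,\dots,g_d\in S$ so that each of these finitely many $n$ has a power in the group they generate. We can take $d\ge10$ in case (a) and $d\ge2$ in case (b).

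For this choice $V$ is empty. By \eqref{e:close} and Lemma \ref{l:single}, $\dist(x,R)\le e^{-cL}$ with $\mu$-probability tending to one as $L=2^j\to\infty$. Hence $\mu$ is the point mass at $0$. By \eqref{e:fourier}, $X_1=0$ almost surely, a contradiction.
\end{proof}

The same tools show that the missing dilations can be recovered.

\begin{theorem}\label{t:embed}
Let $\mathbf X$ be a nonzero process with stationary increments such that $\{X_{nm}\}_{m\in\bN_0}\dd\{b(n)X_m\}_{m\in\bN_0}$ for all $n\in S$, where $b(n)>1$ for some $n$. Assume that $S$ has rank at least $11$, or that $S$ has rank at least $2$ and (b) holds with $\tau=1$. Then $b(n)=n^H$, and $\mathbf X$ has the law of the restriction to $\bN_0$ of a stochastically continuous ss-si process on $[0,\infty)$ with index $H$, which is unique in law. In particular, $\mathbf X$ is self-similar under every $n\in\bN$.
\end{theorem}

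\begin{proof}
Theorem \ref{t:class} gives $b(n)=n^H$. Take $d=11$ or $d=2$, according to the hypothesis. Then $V=\{\infty\}$. We claim that for $\mu$-almost every $x$, a single cell contains $2^jU$ for infinitely many $j$.

Under (b), this follows from Lemma \ref{l:single} and the Borel--Cantelli lemma, because $2^jU$ meets $2^{j+1}U$.

Let $d=11$. Denote by $q_j(y)$ the $\mu_y$-probability that the origin lies in a cell with depth in $[2^j,2^{j+1})$. The corresponding probability for $w\in\bZ^d$ is $q_j(y+\beta(w))$. For $j\ge j_0$ and finite $K\in[1,K_j]$, put
\[
W=\{w\in\bZ^d:|w|\le K2^j,\ |\beta(w)|\le C\},
\]
with $C$ large enough that $|W|\ge c(K2^j)^{d-1}$. By Proposition \ref{p:count} and Lemma \ref{l:shape}(2), cells of such depth contain at most $CK\log(2K)2^{j(d-1)}$ points of $W$. Hence, for every $a\in\bR$,
\[
\int_a^{a+1}q_j(y)\,dy\le\frac1{|W|}\int_{a-C}^{a+1+C}\sum_{w\in W}q_j(y+\beta(w))\,dy\le CK^{-9}\log(2K).
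\]
Let $K\uparrow K_j$. The resulting bounds are summable in $j$ by \eqref{e:Kj}. Thus the $\mu$-probability that $w$ lies in a cell of finite depth at least $2^i$ tends to zero as $i\to\infty$, uniformly in $w\in\bZ^d$. Together with \eqref{e:shallow} and Lemma \ref{l:single}, this shows that $2^jU$ lies in a cell of infinite depth with probability tending to one. Almost surely this happens for infinitely many $j$. There are at most $\nu$ such cells, so the claim follows.

By the claim and \eqref{e:close}, $\mu$ is carried by the image of $\bR\times\{0\}\subset\bA$. Therefore $\widehat\mu(t)\to1$ as $t\to0$ in $R$ for the usual topology, and $\xi_t\to0$ in probability by \eqref{e:fourier}.

We finish as in \cite[Theorem 3.9]{sz}. The laws $\{Y(m_i/n)\}_i\dd\{n^{-H}X_{m_i}\}_i$, where $n$ is a product of the $g_i$, are consistent. They define a process on $R\cap[0,\infty)$ which has stationary increments and is self-similar under every $g^w$. We have just shown that it is uniformly continuous in probability, so it extends uniquely to a stochastically continuous process on $[0,\infty)$. Both invariances pass to the limit, and $\{g^w\}$ is dense in $(0,\infty)$.
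\end{proof}

\begin{example}
Rank one is not enough in Theorem \ref{t:embed}. Let $0<H<1$, let $\theta_j$ be independent and uniform on $[0,2\pi]$, and put
\[
X_m=\sum_{j\in\bZ}2^{jH}\big(\cos(2^{-j}m+\theta_j)-\cos\theta_j\big).
\]
This process has stationary increments and bounded marginals, and $\{X_{2m}\}\dd\{2^HX_m\}$. Its increments have a discrete spectral measure. The increments of a square-integrable ss-si process with $H<1$ have the spectral density of fractional Gaussian noise, so $\mathbf X$ has no embedding.
\end{example}

\begin{remark}
We do not know whether Theorem \ref{t:class} holds for ranks $2$ through $9$ without (b). The number ten comes from the exponent $8$ in \eqref{e:Kj}, and we do not claim that it is optimal.
\end{remark}

\section{Rational approximation with restricted denominators}

Fix a finite nonempty set of primes $\cP$, with $\Sigma$ and $\nu$ as before. For an integer $M\ge4$, put
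\[
n=\lceil2\nu M(2+\log(2M))\rceil .
\]

\begin{definition}
A number $\ell>0$ is \emph{$M$-exceptional} if there are $\zeta\in\bR$, integers $a_0,\dots,a_n$, and positive integers $u_0,\dots,u_n\le e^{M\ell}$ with all prime factors in $\cP$, such that the fractions $a_i/u_i$ are distinct and $|u_i\zeta-a_i|\le e^{-\ell}$ for all $i$.
\end{definition}

\begin{theorem}\label{t:dioph}
At most $CM^8\log^2M$ of the numbers $2^j$, $j\in\bN$, are $M$-exceptional, where $C$ depends only on $\cP$.
\end{theorem}

The closest result is the interval theorem of Evertse and Ferretti \cite[Theorem 1.2]{ef}. It applies to much more general inequalities, but its number of intervals contains the factor $2^{2n}$, which is too large here. Our proof follows Schmidt's proof of the Subspace Theorem \cite{sch}, with the auxiliary polynomial of Faltings and W\"ustholz \cite{fw} as used in \cite{ef}. The change is that we avoid exterior powers. We work with matrices instead, and filter polynomials by their order of vanishing along a determinant, in the manner of the filtrations in \cite{cz}.

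For a reduced fraction, let $\hgt(a/q)=\log\max(|a|,|q|)$. For a polynomial, let $\|Q\|_1$ be the sum of the absolute values of its coefficients. Besides the theorems of Minkowski and Siegel's lemma, we use the following weak form of Evertse's sharpening of Roth's lemma \cite[Theorem 3]{eve}.

\begin{lemma}\label{l:roth}
There is an absolute constant $\kappa\geq1$ with the following property. Let $m\ge2$, and let $k_1,\dots,k_m\in\bN$ satisfy $k_h/k_{h+1}\ge m^\kappa$. Let $Q\in\bZ[t_1,\dots,t_m]$ be nonzero, of degree at most $k_h$ in $t_h$. Let $\alpha\in\bQ^m$ satisfy
\[
k_h\hgt(\alpha_h)\ge m^{\kappa m}(k_1+\dots+k_m+\log\|Q\|_1),\qquad1\le h\le m.
\]
Then $\partial_1^{i_1}\cdots\partial_m^{i_m}Q(\alpha)\ne0$ for some $(i_h)$ with $\sum_hi_h/k_h\le1$.
\end{lemma}

We first extract a subspace of large height from each exceptional scale. Given a matrix $G$ with rows $1,\dots,n$, we always adjoin the row $G_{0j}=-\sum_{i=1}^nG_{ij}$.

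\begin{lemma}\label{l:structure}
Let $\ell\ge n^6$ be $M$-exceptional. There are positive integers $u_0,\dots,u_n\le e^{M\ell}$ with prime factors in $\cP$ and greatest common divisor $1$, real numbers $1\le\sigma_1\le\dots\le\sigma_n$, an integer $1\le s\le2M$, and a nonsingular $n\times n$ integer matrix $G$, such that:
\begin{enumerate}
\item $\sigma_1\cdots\sigma_n\le u_0$ and $\sigma_{n-s+1}\ge e^{\ell/(12M)}\sigma_{n-s}$;
\item $u_i\mid G_{ij}$ for $0\le i\le n$, and $|G_{ij}|\le2^nu_i\sigma_{\min(i,j)}$ for $1\le i\le n$;
\item the first $n-s$ columns of $G$ span the kernel of an $s\times n$ rational matrix $\pi$, which has the $s$ unit vectors among its columns and has an entry $\alpha$ with $\hgt(\alpha)\ge\ell/n^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $u_i,a_i,\zeta$ as in the definition. Rescaling $\zeta$ and reordering, we may assume that the $u_i$ have greatest common divisor $1$ and that $u_0$ is the largest. Put $r_i=a_i/u_i$. For $c\in\bR^n$ write $uc=(u_ic_i)_{i=1}^n$, and let $\|c\|$ be the maximum norm. The lattice
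\[
\Lambda=\Big\{c\in\bZ^n:\ u_0\ \Big|\ \sum_{i=1}^nu_ic_i\Big\}
\]
has index at most $u_0$. Let $\sigma_j$ be its successive minima, attained at independent vectors $c^j$. Minkowski's second theorem gives $\prod_j\sigma_j\le u_0$.

For $c\in\Lambda$, put $c_0=-\sum_{i\ge1}u_ic_i/u_0$. Then
\begin{equation}\label{e:functional}
\sum_{i=1}^nu_ic_i(r_i-r_0)=\sum_{i=0}^nc_ia_i=\sum_{i=0}^nc_i(a_i-u_i\zeta)
\end{equation}
is an integer of absolute value at most $2n\|c\|e^{-\ell}$. It therefore vanishes if $\|c\|\le e^{3\ell/4}$. The left side is a nonzero linear form in $c$, so $\sigma_n>e^{3\ell/4}$.

At most $2M$ of the numbers $\log\sigma_j$ are $\ell/2$ or more. Divide $[\ell/2,3\ell/4)$ into $3M$ equal intervals, choose one that contains none of them, and let $s$ be the number of them above it. This gives (1), together with $\sigma_{n-s}<e^{3\ell/4}$ and $\sigma_{n-s+1}\ge e^{\ell/2}$.

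Part (2) is Davenport's lemma, whose proof we recall. Gaussian elimination with pivoting gives, after reordering the coordinates $1,\dots,n$, vectors $e^j\in c^j+\operatorname{span}_{\bR}(c^1,\dots,c^{j-1})$ with $e^j_i=0$ for $i<j$ and $|e^j_j|=\|e^j\|$. Each elimination at most doubles the norm, so $\|e^j\|\le2^{j-1}\sigma_j$. Subtracting from $c^j$ an integer combination of the earlier $c^i$, we obtain $\tilde c^j=e^j+\sum_{i<j}t_{ij}e^i\in\Lambda$ with $|t_{ij}|\le1$. The matrix $G$ with columns $u\tilde c^j$ satisfies (2).

Choose $\pi$ with the required kernel and with the unit vectors among its columns. Let $y_1,\dots,y_n$ be its columns and $y_0=0$. The form $z\mapsto\sum_iz_i(r_i-r_0)$ vanishes on $\ker\pi$ by \eqref{e:functional}, so $y_0,\dots,y_n$ are distinct. We also have
\begin{equation}\label{e:far}
c\in\Lambda,\quad c'\in\bR^n,\quad\pi(uc)=\pi(uc')\ne0\quad\Longrightarrow\quad\|c'\|\ge\tfrac12e^{\ell/2}.
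\end{equation}
Indeed, reducing $c$ by $c^1,\dots,c^{n-s}$ gives a lattice vector outside their span with norm at most $\|c'\|+n\sigma_{n-s}$. This norm is at least $\sigma_{n-s+1}$, while $n\sigma_{n-s}\le\sigma_{n-s+1}/2$.

It remains to contradict \eqref{e:far} when all entries of $\pi$ have height less than $\ell/n^4$. Put $\phi(t)=\nu t(1+\sum_{i=1}^t1/i)$. Choose $I\subset\{0,\dots,n\}$ such that $\{y_i\}_{i\in I}$ has affine dimension $t\ge1$ and $|I|\ge\phi(t)$, with $t$ minimal. Such a set exists because $n\ge\phi(s)$.

For each $v\in\Sigma$, order $I$ by decreasing $|u_i|_v$ and select an affine basis $i_0^v,\dots,i_t^v$ greedily. Let $I'=I\setminus\{i_0^v:v\in\Sigma\}$, so that $|I'|\ge\nu t(1+\sum_{i=1}^{t-1}1/i)$. For $0\le a<t$, at most $a|I'|/t$ elements of $I'$ precede $i^v_{a+1}$. For $a=0$ this holds because the $y_i$ are distinct. For $a\ge1$, the minimality of $t$ bounds their number by $\phi(a)\le a|I'|/t$. Comparing quantiles, we obtain
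\[
\frac1{|I'|}\sum_{i\in I'}\log|u_i|_v\le\frac1t\sum_{a=1}^t\log|u_{i_a^v}|_v .
\]
Summing over $v$ and using the product formula gives
\begin{equation}\label{e:greedy}
\prod_{v\in\Sigma}\prod_{a=1}^t|u_{i_a^v}|_v\ge1 .
\end{equation}

Let $\cL$ and $\cL'$ be the lattices generated by the vectors $y_i-y_k$ and $\lcm(u_i,u_k)(y_i-y_k)$ respectively, for $i,k\in I$. Every element of $\cL'$ equals $\pi(uc)$ for some $c\in\Lambda$. Clearing denominators turns the $y_i$ into integer vectors with entries at most $e^{\ell/n^2}$. By Hadamard's inequality, any $t$ independent differences $y_i-y_k$ generate a sublattice of $\cL$ of index at most $J=(2ne^{\ell/n^2})^n$.

Only primes in $\cP$ divide $[\cL:\cL']$. Using the differences $y_{i_a^p}-y_{i_0^p}$, we see that the $p$-part of this index is at most $J\prod_{a\geq1}|u_{i_a^p}|_p^{-1}$. Thus \eqref{e:greedy} gives $[\cL:\cL']\le J^\nu\prod_{a\geq1}u_{i_a^\infty}$. By Minkowski's first theorem, $\cL'$ contains a nonzero vector
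\[
\sum_{a=1}^t\theta_au_{i_a^\infty}(y_{i_a^\infty}-y_{i_0^\infty}),\qquad|\theta_a|\le J^\nu.
\]
Since $u_{i_a^\infty}\le u_{i_0^\infty}$, this vector equals $\pi(uc')$ with $\|c'\|\le nJ^\nu$. Finally, $nJ^\nu<\frac12e^{\ell/2}$ because $n\ge8\nu$ and $\ell\ge n^6$. This contradicts \eqref{e:far}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dioph}]
Put $N=2Mn$ and $m=10^6\nu^3M^6N$, and let $\kappa'$ be a large absolute constant. We show that there are no $M$-exceptional powers of two $\ell_1,\dots,\ell_m$ with
\[
\ell_1\ge m^{\kappa'm},\qquad\ell_{h+1}/\ell_h\ge m^\kappa .
\]
This bounds the number of exceptional powers of two by $Cm\log m\le CM^8\log^2M$.

Suppose that such $\ell_h$ exist, and apply Lemma \ref{l:structure} to each. We omit the index $h$ when discussing one of them. Let $T$ be a large power of two, and put $k_h=T/\ell_h$ and $k=\sum_hk_h\le2T/\ell_1$. Let $z^1,\dots,z^m$ be $n\times2M$ matrices of variables, and let $\mathcal H$ be the space of rational polynomials that are homogeneous of degree $k_h$ in $z^h$ for every $h$.

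\smallskip
\emph{Step 1: a weighted basis for each $v\in\Sigma$.}
We define the bases on one factor. On $\mathcal H$ we take products of basis elements and add their weights.

For $p\in\cP$, omit one of the rows $0,\dots,n$ whose $u_i$ is prime to $p$, and take the monomials in the remaining entries. Each entry of row $i$ has weight $\log|u_i|_p$.

For $v=\infty$, give each entry of row $i\geq1$ the weight $\log(u_i\sigma_i)$. Let $\Delta$ be the minor of $z$ in rows $n-s+1,\dots,n$ and columns $1,\dots,s$, and let $\Delta_0$ be the product of its diagonal entries. Write each monomial in rows $1,\dots,n$ as $\Delta_0^e\mathbf m$ with $\Delta_0\nmid\mathbf m$. Replace it by $\Delta^e\mathbf m$, and lower its weight by $e\ell/(12M)$.

These polynomials form a basis. To see this, treat $\Delta$ as a symbol and repeatedly replace $\Delta_0$ by $\Delta$ minus the other terms of the determinant. Each replacement lowers the degree in the diagonal entries. So every monomial of degree $k_h$ is an integer combination of the $\Delta^e\mathbf m$, with coefficients of total size at most $(s!)^{k_h}$. In particular, for every $v$, the coordinates of a standard monomial of $\mathcal H$ in the $v$-basis are integers of total size at most $e^{n^2k}$.

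\smallskip
\emph{Step 2: the auxiliary polynomial.}
Choose an element of the $v$-basis uniformly at random. The factors are independent, and in factor $h$ the exponents $(e_1,\dots,e_N)$ are uniform among nonnegative integer vectors with sum $k_h$. For this Dirichlet-multinomial law, when $k_h\ge N$,
\[
\bE e_i=\frac{k_h}N,\qquad\operatorname{Var}\Big(\sum_i\omega_ie_i\Big)\le\frac{2k_h^2}N\max_i\omega_i^2 .
\]
The exponent $e$ of $\Delta$ has the law of $\lfloor e_1/s\rfloor$, since the number of monomials divisible by a given one depends only on its degree. Hence, for large $T$, we have $\bE e\ge k_h/(4MN)$ and $\operatorname{Var}e\le k_h^2/N$.

The row weights are at most $2M\ell$ in absolute value, so the weight of one factor has standard deviation at most $4MT/\sqrt N$. Before the correction for $\Delta$, its means sum over $v\in\Sigma$ to
\[
\frac{k_h}n\Big(\sum_{i=1}^n\log(u_i\sigma_i)+\sum_{p\in\cP}\sum_{i=0}^n\log|u_i|_p\Big)=\frac{k_h}n\log\frac{\sigma_1\cdots\sigma_n}{u_0}\le0 .
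\]
Therefore the mean weights on $\mathcal H$ sum over $v$ to at most $-\Gamma$, where
\[
\Gamma=\frac{mT}{48M^2N}=\frac{10^6}{48}\nu^3M^4T .
\]
Let $\Theta_v$ be the mean weight at $v$ plus $\Gamma/(2\nu)$, so that $\sum_v\Theta_v\le-\Gamma/2$. By Chebyshev's inequality, the proportion of the $v$-basis with weight above $\Theta_v$ is at most
\[
\frac{16mM^2T^2}N\cdot\frac{4\nu^2}{\Gamma^2}<\frac1{2\nu}.
\]
Requiring all these coordinates to vanish, for all $v$, imposes at most $\frac12\dim\mathcal H$ linear conditions, and $\dim\mathcal H\le N^k$. Siegel's lemma gives a nonzero $F\in\mathcal H$ with integer coefficients that involves only elements of weight at most $\Theta_v$ in each $v$-basis. Its coordinates in the standard basis and in each $v$-basis are integers of total size at most $e^{Cn^2k}$.

\smallskip
\emph{Step 3: vanishing.}
In each factor, let $\Phi(z)$ be the determinant of the first $s$ columns of $\pi z$. Let columns $j_1,\dots,j_s$ of $\pi$ form the identity matrix, and let $\alpha=\pi_{qa}$ be the entry in Lemma \ref{l:structure}(3). Let $E$ be the $n\times2M$ matrix unit in position $(j_q,q)$. Let $z^*$ be the matrix whose first $s$ columns are the unit vectors numbered $j_1,\dots,j_s$, except that column $q$ is the unit vector numbered $a$, and whose other columns vanish. Then
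\begin{equation}\label{e:line}
\Phi(z^*+tE)=t+\alpha .
\end{equation}
Write $\partial_h$ for differentiation in the direction $E^h$. We claim that
\begin{equation}\label{e:vanish}
\partial_1^{i_1}\cdots\partial_m^{i_m}F=0\ \text{ on }\ \prod_h\{\Phi_h=0\}\qquad\text{whenever }\sum_hi_h/k_h\le1 .
\end{equation}

We have $\Phi(GY)=0$ exactly when the block of $Y$ in rows $n-s+1,\dots,n$ and columns $1,\dots,s$ is singular. Parametrize a dense set of such matrices by $Y(\theta)$, as follows. The last row of the block is a linear combination of its other rows with free coefficients (zero if $s=1$), and all other entries are free. In every factor substitute
\[
z=GY(\theta)+u_0u_{j_q}tE .
\]
This turns $F$ into an integer polynomial $\widetilde F(\theta,t_1,\dots,t_m)$. For $0\le i\le n$, the entries in row $i$ of $z$ have coefficients divisible by $u_i$. Thus every coefficient $A$ of $\widetilde F$ satisfies $|A|_p\le e^{\Theta_p}$ for $p\in\cP$.

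Now let the coordinates of $\theta$ be complex numbers of modulus at most $1$, and let $|t_h|\le e^{-3M\ell_h}$. Divide row $i\ge1$ of $z$ by $u_i\sigma_i$. By Lemma \ref{l:structure}(2), all entries are then at most $C^n$ in modulus. In the block defining $\Delta$, the last $s$ columns of $G$ contribute a singular matrix. By Lemma \ref{l:structure}(1) and (2), the other columns of $G$ and the term in $t$ contribute entries of modulus at most $C^ne^{-\ell/(12M)}$. Hence
\[
|\Delta(z)|\le C^{ns}e^{-\ell/(12M)}\prod_{i>n-s}u_i\sigma_i ,
\]
and so $|\widetilde F|\le\exp(\Theta_\infty+Cn^2k)$ on this polydisc.

Let $A$ be the coefficient of a monomial whose $t$-exponents satisfy $\sum_hi_h/k_h\le1$, that is, $\sum_hi_h\ell_h\le T$. Cauchy's estimate gives
\[
\prod_{v\in\Sigma}|A|_v\le\exp(-\Gamma/2+Cn^2k+3MT)<1,
\]
because $Cn^2k\le T$ when $\kappa'$ is large. So $A=0$, which proves \eqref{e:vanish}.

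\smallskip
\emph{Step 4: non-vanishing.}
Write $z^h=(z^h)^*+t_hE^h+y^h$, where $y^h$ vanishes in the position of $E^h$, and expand $F=\sum_{\mathbf e}y^{\mathbf e}F_{\mathbf e}(t)$. Choose $\mathbf e$ of least total degree with $F_{\mathbf e}\ne0$. Then $F_{\mathbf e}$ has integer coefficients, degree at most $k_h$ in $t_h$, and $\log\|F_{\mathbf e}\|_1\le Cn^2k$.

The polynomial $\Phi_h$ is affine in $t_h$. By \eqref{e:line}, near $y^h=0$ its zero set is the graph of an analytic function $t_h=\psi_h(y^h)$ with $\psi_h(0)=-\alpha_h$. Substitute these functions in \eqref{e:vanish} and take the coefficient of $y^{\mathbf e}$. We find that every derivative of $F_{\mathbf e}$ with $\sum_hi_h/k_h\le1$ vanishes at $(-\alpha_1,\dots,-\alpha_m)$.

On the other hand, $k_h\hgt(\alpha_h)\ge T/n^4$ and $k\le2Tm^{-\kappa'm}$. For large $\kappa'$ the hypotheses of Lemma \ref{l:roth} hold for $F_{\mathbf e}$ at this point, and we have a contradiction.
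\end{proof}

\section{The distribution of cells}

We return to the setting of Section 2 and assume $x\notin R$, since both propositions are trivial otherwise. Theorem \ref{t:dioph} first gives the bound on the number of cells.

\begin{proof}[Proof of Proposition \ref{p:count}]
Let $K\ge1$, and suppose that a ball of radius $K2^j$ meets $n+1$ cells $P_{r_0},\dots,P_{r_n}$ of depth at least $2^j$, where $n=n(M)$ is as in Section 4. For large $j$, Lemma \ref{l:shape}(3) gives points $w_i\in\bZ^d$, within distance $C2^j$ of the ball, with $f_{r_i}(w_i)\ge\ell:=2^{j-1}$.

Let $w_*$ be their coordinatewise minimum. Choose $r_*\in R$ with $g^{w_*}x_p-r_*\in\bZ_p$ for all $p\in\cP$, and put
\[
u_i=g^{w_i-w_*},\qquad a_i=u_i(g^{w_*}r_i-r_*),\qquad\zeta=g^{w_*}x_\infty-r_* .
\]
For every $v$ we have $a_i=u_i(g^{w_*}x_v-r_*)-g^{w_i}(x_v-r_i)$. It follows that $a_i\in\bZ$ and $|u_i\zeta-a_i|\le e^{-\ell}$. The fractions $a_i/u_i$ are distinct, and $u_i\le e^{CK\ell}$. Thus $2^{j-1}$ is $M$-exceptional if $K\le c_1M$, for a suitable constant $c_1\le1/4$.

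Let $M$ range over the powers of two with $c_1M\ge1$. Let $\mathcal E_M$ be the set of $j\geq2$ for which $2^{j-1}$ is $M'$-exceptional for some $M'\le M$ in this range. These sets increase with $M$, and $|\mathcal E_M|\le CM^8\log^2M$ by Theorem \ref{t:dioph}. Take $j_0$ large and beyond the first of them, and put $K_j=\sup\{c_1M:j\notin\mathcal E_M\}$. Then \eqref{e:Kj} holds. For finite $K\in[1,K_j]$, the least $M$ with $c_1M\ge K$ has $j\notin\mathcal E_M$, so the ball meets at most $n(M)\le CK\log(2K)$ such cells.
\end{proof}

Proposition \ref{p:thick} is a unique continuation statement, in the spirit of the theorem of \cite{blms} on discrete harmonic functions. To prove it we first find a ball that meets no large cell.

\begin{lemma}\label{l:sparse}
For each $\eta\in(0,1)$ there are $c_\eta,L_\eta>0$ with the following property. If $w_0\in Z$ and $L\ge L_\eta$, then $B(w_0,L)$ contains a ball of radius $L'\ge c_\eta L$ that meets no cell of depth at least $\eta L'$.
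\end{lemma}

\begin{proof}
Constants in this proof may depend on $\eta$. Let $A=K^a$, with $K$ and then $a$ to be fixed below. Put $t_0=L/A$, where $L$ is large in terms of $A$. Suppose that every ball in $B(w_0,L)$ of radius $t\ge t_0$ meets a cell of depth at least $\eta t$.

We claim that if $K$ is large, $w\in Z$, $t\ge t_0$ and $B(w,Kt)\subset B(w_0,L)$, then $B(w,Kt)$ contains at least $cK^{d-1}\log K$ disjoint balls of radius $t$ centered in $Z$.

Put $\rho=Kt/10$. By assumption and Lemma \ref{l:shape}(3), some cell $P$ contains a ball of radius $c\rho$ inside $B(w,3\rho)$. Since $w\notin P$, a hyperplane through $w$ misses $P$. The perpendiculars from that ball to the hyperplane all cross $\partial P$, so $\partial P\cap B(w,3\rho)$ has area at least $c\rho^{d-1}$. As $P$ has at most $\nu$ facets and these are convex, one of them contains a $(d-1)$-dimensional cube $Q\subset B(w,3\rho)$ of side $c\rho$.

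Let $Q_y$ be the translate of $Q$ by distance $y\geq1$ along the outward normal. By Lemma \ref{l:shape}(1), no cell contains a segment of length $Cy$ in $Q_y$, so every such segment meets $Z$. For $y=3ti$ with $1\le i\le cK$, take at least $cK^{d-2}$ parallel segments of length $c\rho$ in $Q_y$, at mutual distance at least $3t$. Each contains at least $cK/i$ points of $Z$ at mutual distance at least $3t$. All these points lie in $B(w,4\rho)$, and summing over $i$ proves the claim.

Fix $K$ so that the number in the claim is at least $2K^{d-1}$. Iterating $a$ times, we find $2^aA^{d-1}$ disjoint balls of radius $t_0$ in $B(w_0,L)$, centered in $Z$. Each meets a cell of depth at least $\eta t_0$, and hence meets its boundary.

By convexity and Lemma \ref{l:shape}(2), the boundary of a cell of depth $D\ge\eta t_0$ meets at most $C(\min(D,L)/t_0)^{d-1}$ of these balls. Since $K_j\to\infty$ and $L$ is large, Proposition \ref{p:count} applies to $B(w_0,L)$ for all $j$ with $\eta t_0/2\le2^j\le L$. Summing over these $j$ gives
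\[
2^aA^{d-1}\le C\sum_j\frac L{2^j}\log\Big(\frac{2L}{2^j}\Big)\Big(\frac{2^j}{t_0}\Big)^{d-1}\le CA^{d-1}a^2,
\]
where $C$ does not depend on $a$. This is false for a large fixed $a$, so the lemma holds with $c_\eta=1/A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:thick}]
Put $\psi(K)=K^{1-d}\log(2K)$ and $\psi(\infty)=0$. By \eqref{e:Kj}, $\psi(K_j)\to0$ for every $d\ge2$, and $\sum_j\psi(K_j)<\infty$ if $d\ge10$.

Let $B$ be a ball of radius $L'\ge2^j$, where $j\ge j_0$. Cover it by balls of radius $K2^j$ with $K=\min(K_j,L'2^{-j})$. Proposition \ref{p:count} and Lemma \ref{l:shape}(2) show that the cells with depth in $[2^j,2^{j+1})$ occupy a fraction of $B$ that is at most
\[
C\psi(K_j)+C\psi(L'2^{-j}).
\]
Fix $\eta$ so small that the second terms, summed over $2^j\le\eta L'$, total at most $1/4$ for every $L'$. Let $B\subset B(w_0,L/2)$ be given by Lemma \ref{l:sparse}, so that $L'\ge cL$. For $i\ge j_0$, the cells of depth at least $2^i$ then occupy a fraction of $B$ that is at most
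\begin{equation}\label{e:fraction}
\frac14+C\sum_{i\le j\le\log_2L}\psi(K_j).
\end{equation}

Suppose that $d\ge10$. Fix $i$ so that \eqref{e:fraction} is at most $1/2$ for all $L$. Then $f\le2^i$ on half of $B$. Since $f$ is Lipschitz, at least $cL^d$ lattice points of $B(w_0,L)$ satisfy $f\le2^i+C$. This is the assertion for $\delta=0$.

Now let $d\ge2$ and $\delta>0$. Fix a large $A$ and choose $i$ with $L/(2A)<2^i\le L/A$. The sum in \eqref{e:fraction} has at most $\log_2A+2$ terms, so \eqref{e:fraction} is at most $1/2$ once $L\ge L(A)$. By Lemma \ref{l:shape}(2), half of $B$ then lies within distance $CL/A$ of $Z$. Hence $B(w_0,L)$ contains at least $cA^d$ disjoint balls of radius $L/A$ centered in $Z$, where $c$ does not depend on $A$.

Choose $A$ with $cA^d\ge A^{d-\delta}$, and take $L(A)\ge2A\sqrt d$. Repeat the construction inside each new ball until the radius falls below $L(A)$. We obtain at least $cL^{d-\delta}$ disjoint balls centered in $Z$, each of radius at least $2\sqrt d$. Each contains a lattice point within distance $\sqrt d$ of its center, and there $f\le1+C$.
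\end{proof}

\end{document}
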